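# Exactly when is specification testing of interference models impossible?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao, Harshaw, Sävje and Wang proved that testing one exposure-mapping model against a larger one is impossible: the minimax sum of Type I and Type II errors equals one. We replace their sufficient condition by a necessary and sufficient one, valid for all compact models that constrain each unit's response separately. We also identify the separation at which testing becomes possible. For nested linear models, impossibility at some positive separation is equivalent to a sum-of-squares identity. For spillovers that are polynomials of degree $k$ in the fraction of treated neighbors, testing is impossible at a constant separation when the network degrees are below $2k$. Over networks with degrees in $[2k,d]$, the minimax separation is $\min\{1,k^2(d/n)^{1/(2k)}\}$, up to constants independent of $n,d,k$.

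## 1. Previous results and what is new

Gao, Harshaw, Sävje and Wang [1] proved two results on design-based specification testing.

- **Impossibility [1, Theorem 3.1].** If the null and the alternative are nested exposure-mapping models, the minimax testing error is one at every nontrivial separation.
- **A testable example [1, Theorem 4.2].** No interference can be tested uniformly consistently against the linear-in-means model if the maximum degree is $o(n^{1/5})$ and all but $o(n)$ units have at least two neighbors.

To my knowledge these are the best known minimax results for this problem. Tiwari and Basu [2] have since given asymptotically valid specification tests, with power studied by simulation. The recent minimax theories [3, 4] concern estimation of causal effects. Related questions include testing monotonicity in a finite population [5] and identifying variances of random coefficients from finitely supported regressors [6].

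This paper proves three theorems.

1. Theorem 1 gives a **necessary and sufficient condition** for the conclusion of [1, Theorem 3.1], and the detection threshold when that conclusion fails. It recovers that theorem and extends it to alternatives that are not exposure models.
2. Theorem 2 gives an **algebraic criterion for exact impossibility** for all nested linear models containing the constants. It also gives the minimax rate when each unit conflicts with boundedly many others.
3. Theorem 3 gives **sharp rates for polynomial models**, which interpolate between the two results of [1]. For linear-in-means it improves $o(n^{1/5})$ to the optimal condition $o(n)$.

Several ideas are borrowed. The lower bounds use Le Cam's mixture method, as in [1]. Dualizing a lower bound to obtain a procedure follows [7, 8]. Sampling units and then resolving their conflicts follows [9]. Classical analytic tools are credited where they are used.

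## 2. Setting and results

A *local model* consists of a finite exposure set $E$, nonempty compact sets $K^0\subseteq K^1\subseteq[-1,1]^E$, and a continuous function $g:K^1\to[0,\infty)$ that vanishes exactly on $K^0$.

Let $\Omega$ be a finite set of interventions. Each unit $i\in[n]$ has a known local model $(E_i,K_i^0,K_i^1,g_i)$, a known surjection $h_i:\Omega\to E_i$, and an unknown response $f_i\in K_i^1$. The experimenter draws one $z\in\Omega$ from a design of their choice and observes $Y_i=f_i(h_i(z))$ for every $i$. The null hypothesis is that $f_i\in K_i^0$ for all $i$. Put
$$
\bar g(f)=\frac1n\sum_i g_i(f_i),\qquad \delta_{\max}=\frac1n\sum_i\max g_i ,
$$
and assume $\delta_{\max}>0$. As in [1], the minimax testing error is
$$
R(\delta)=\inf_{\text{design},\,\phi}\Big\{\sup_{f\text{ null}}\mathbb E\,\phi(z,Y)+\sup_{\bar g(f)\ge\delta}\mathbb E\,[1-\phi(z,Y)]\Big\},
$$
with $\sup\emptyset=0$. It is nonincreasing and at most one. The nontrivial separations are $\delta\le\delta_{\max}$. For $\alpha\in(0,1)$, the *minimax separation* is
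$$
\delta_\alpha=\inf\{\delta>0:R(\delta)\le\alpha\}.
$$
By a diagonal argument, a uniformly consistent procedure exists exactly when $R(\delta)\to0$ for every fixed $\delta>0$.

We allow $\phi\in[0,1]$. A test may therefore use auxiliary randomness from the design, since this can be averaged out given $z$. Our lower bounds apply in particular to the $\{0,1\}$-valued tests of [1]. Rounding $\phi$ at most doubles its error, so the consistency and rate statements also hold for those tests. Randomization is needed only for assertions of the form $R(\delta)<1$.

When $\Omega=\{0,1\}^n$, we call $D\ge1$ a *conflict bound* if each $h_i$ depends only on the coordinates in a set $J_i$, and each $J_i$ meets $J_j$ for at most $D$ indices $j\ne i$.

### The general criterion

Call probability measures $\pi^0$ on $K^0$ and $\pi^1$ on $K^1$ *matched* if, for every $e\in E$, the value $f(e)$ has the same law under both. Define
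$$
\rho=\max\Big\{\int g\,d\pi^1:\ (\pi^0,\pi^1)\text{ matched}\Big\}.
$$
The maximum exists by weak compactness. Let $\rho_i$ be its value for unit $i$, and let $\bar\rho=n^{-1}\sum_i\rho_i$.

**Theorem 1.** Let $g_{\max}=\max_i\max g_i$.

**(a)** $R(\delta)=1$ for all $\delta\le\delta_{\max}$ if and only if $\rho_i=\max g_i$ for every $i$.

**(b)** If $\delta>\bar\rho$, then $R(\delta)<1$. If $\delta<\bar\rho$, then
$$R(\delta)\ge1-\exp\{-2n(\bar\rho-\delta)^2/g_{\max}^2\}.$$

**(c)** Suppose the local models come from a fixed finite list and $D$ is a conflict bound. Then for every $\varepsilon>0$,
$$R(\bar\rho+\varepsilon)\le C\sqrt{D/n},$$
where $C$ depends only on $\varepsilon$ and the list.

Thus, in the setting of (c) with $D=o(n)$, the limiting error jumps from one to zero at $\bar\rho$.

**Corollary.** Suppose that for every $i$, a group $\Gamma_i$ of permutations of $E_i$ preserves $K_i^1$ and $g_i$, and that $K_i^0$ consists of all $\Gamma_i$-invariant functions $E_i\to[-1,1]$. Then $R(\delta)=1$ for all $\delta\le\delta_{\max}$.

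In [1], the null exposures partition $E_i$ into cells, $K_i^1=[-1,1]^{E_i}$, and $g_i$ is the sum over cells of the squared oscillation. Taking $\Gamma_i$ to be all permutations that map each cell to itself recovers [1, Theorem 3.1].

The corollary also covers much smaller alternatives. Take the null of no interference, with the separation just described, and let $\Gamma_i$ flip the treatments of the neighbors of $i$. Testing is then impossible at every nontrivial separation against the additive model
$$y_i(z)=\beta_{i0}+\beta_{ii}z_i+\sum_{j\sim i}\beta_{ij}z_j .$$
This remains true under any prescribed bounds on $|\beta_{ij}|$ for $j\sim i$, and for models with interactions up to any given order.

The threshold can lie strictly between $0$ and $\delta_{\max}$. Let $E=\{0,1\}$ and $K^1=\{0,1\}^E$, let $K^0$ be the nondecreasing functions, and let $g=\mathbf 1\{f(0)>f(1)\}$. Matching forces a decrease to be no more likely than an increase, so $\rho\le1/2$. The uniform laws on constant and on nonconstant functions attain $\rho=1/2$.

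### Linear models

A local model is *linear* if there are subspaces $U\subseteq V\subseteq\mathbb R^E$ with $\mathbf 1\in U$, and constants $c_0,C_0>0$, such that
$$
K^0=U\cap[-1,1]^E,\quad K^1=V\cap[-1,1]^E,\quad c_0\operatorname{dist}(f,U)^2\le g(f)\le C_0\operatorname{dist}(f,U)^2 .
$$
The exposure models and the linear-in-means model of [1] are linear. Call a linear model *masked* if there is a finite identity
$$
\sum_j v_j(e)^2=\sum_j u_j(e)^2\qquad\text{for all }e\in E, \tag{1}
$$
with all $v_j\in V$, all $u_j\in U$, and some $v_j\notin U$.

**Theorem 2.** Suppose all local models are linear.

**(a)** An unmasked model has $\rho=0$. Each masked model has a constant $\kappa>0$, depending only on that model, such that
$$R(\delta)=1\qquad\text{whenever}\quad \delta\le\frac1n\sum_{i\text{ masked}}\kappa_i .$$
Hence $R(\delta)=1$ for some $\delta>0$ if and only if some unit is masked.

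**(b)** Suppose all units share one local model with $U\neq V$, and $D$ is a conflict bound. There is a rational $\gamma\in[0,1]$, depending only on the local model, such that
$$c\,n^{-\gamma/2}\le\delta_\alpha\le C\,(D/n)^{\gamma/2}.$$
The constants $c,C>0$ depend only on $\alpha$ and the local model. Moreover, $\gamma=0$ if and only if the model is masked.

The exponent $\gamma$ is determined by the semidefinite program (3) below.

### Polynomial spillovers

Let $\Omega=\{0,1\}^n$. Let $G$ be a simple graph on $[n]$ with degrees $1\le d_i\le d$, and let $T_i(z)$ be the fraction of the neighbors of $i$ that are treated. The *polynomial model of order $k\ge1$* is
$$
y_i(z)=p_{i,z_i}(T_i(z)),\qquad \deg p_{i,0},\ \deg p_{i,1}\le k,\qquad |y_i(z)|\le1 .
$$
The null is no interference, meaning that $y_i$ depends only on $z_i$. The separation is
$$g_i=\tfrac12\sum_{a=0}^1\operatorname{osc}(p_{i,a})^2,$$
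where $\operatorname{osc}$ is the maximum minus the minimum over the grid $\{0,1/d_i,\dots,1\}$.

The *additive version* also requires $p_{i,1}-p_{i,0}$ to be constant. For $k=1$ it is exactly the linear-in-means problem of [1], with the same separation. For $k\ge d$, the unrestricted version is the stratified exposure model.

**Theorem 3.** The following hold for both versions.

**(a)** If all $d_i\ge2k$, then for an absolute constant $C$ and all $\delta>0$,
$$R(\delta)\le (Ck^2/\delta)^k\sqrt{d/n}.$$

**(b)** Let $2k\le d<n$. Taking the maximum over graphs on $[n]$ with all degrees in $[2k,d]$,
$$
\max_G\delta_\alpha\ \asymp\ \min\Big\{1,\ k^2\Big(\frac dn\Big)^{1/(2k)}\Big\},
$$
with constants depending only on $\alpha$.

**(c)** If $d_i<2k$, then unit $i$ is masked and $\rho_i\ge2$. For comparison, $\max g_i=4$.

**(d)** For fixed $k$ and $d=o(n)$, a uniformly consistent procedure exists if and only if $\#\{i:d_i<2k\}=o(n)$.

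By (b), the condition $d=o(n)$ cannot be weakened as a condition on the maximum degree. Part (b) is a worst-case statement and does not give the rate on every individual graph. Our tests use a tailored design, as the definition of $R$ permits, whereas [1, Theorem 4.2] uses the Bernoulli design.

## 3. Three lemmas

**Lemma 1.** Let $\Pi_0,\Pi_1$ be priors on $\prod_iK_i^0$ and $\prod_iK_i^1$. Suppose that for every $z$, the two laws of $Y$ are within total variation distance $\tau$. Then
$$R(\delta)\ge1-\tau-\Pi_1(\bar g<\delta).$$

*Proof.* The error of any procedure is at least $\mathbb E_{\Pi_0}\phi+\mathbb E_{\Pi_1}(1-\phi)-\Pi_1(\bar g<\delta)$. Conditioning on $z$ gives $\mathbb E_{\Pi_1}\phi-\mathbb E_{\Pi_0}\phi\le\tau$. ∎

Products of matched pairs have $\tau=0$, because for fixed $z$ the outcomes are independent with the same marginals under both priors.

**Lemma 2.** For every $N\ge7$ and $\alpha\in(0,1)$ there is $\varepsilon\in(0,1]$ with the following property. Suppose the units are split into $m$ groups. Suppose each group has maps $u,v:\Omega\to\mathbb R^N\setminus\{0\}$ and a vector $w\in\mathbb R^N$ with $|w|\ge\sigma>0$, such that for every member $i$ and every unit vector $\theta$:

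1. $z\mapsto\langle\theta,u(z)\rangle$ is the outcome function of a response in $K_i^0$;
2. $z\mapsto\langle\theta,v(z)\rangle$ is the outcome function of a response in $K_i^1$ with $g_i\ge\langle\theta,w\rangle^2$;
3. $\big|\log(|v(z)|/|u(z)|)\big|\le\varepsilon/\sqrt m$ for all $z$.

Then $\delta_\alpha\ge\varepsilon^2\sigma^2$.

*Proof.* Draw an independent uniform $\theta\in S^{N-1}$ for each group. The responses in conditions 1 and 2 define priors $\Pi_0$ and $\Pi_1$. Given $z$, a group's common outcome has the law of $|u(z)|\theta_1$ or $|v(z)|\theta_1$, respectively.

The density of $\theta_1$ is $\varphi^2$, where $\varphi(x)\propto(1-x^2)_+^{(N-3)/4}$ is Lipschitz. The square root of the density of $\exp(s)\theta_1$ is $\exp(-s/2)\varphi(\exp(-s)x)$. Its derivative in $s$ has $L^2$ norm $C_1=\|\varphi/2+x\varphi'\|_2<\infty$, independently of $s$.

By condition 3, the two root densities for each group are within $C_1\varepsilon/\sqrt m$ in $L^2$. This Hellinger distance bounds total variation, and its square is subadditive over products. So Lemma 1 applies with $\tau=C_1\varepsilon$.

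Put $\delta=\varepsilon^2\sigma^2$. If $\bar g<\delta$, more than half the units have $g_i<2\delta$. For each unit this has probability at most $\mathbb P(|\theta_1|<\sqrt2\,\varepsilon)\le C_2\varepsilon$. Markov's inequality gives $\Pi_1(\bar g<\delta)\le2C_2\varepsilon$. Hence $R(\delta)\ge1-(C_1+2C_2)\varepsilon$, which exceeds $\alpha$ for small $\varepsilon$. ∎

The upper bounds need two definitions.

A *certificate* with menu $A\subseteq E$ and slack $r\ge0$ is a function $\Psi(f)=\sum_{e\in A}\psi_e(f(e))$, with $\psi_e\in C[-1,1]$, such that
$$\Psi\le0\ \text{ on }K^0,\qquad \Psi\ge g-r\ \text{ on }K^1 .$$
Its *size* is $\sum_e\|\psi_e\|_\infty$.

Menus $A_1,\dots,A_n$ have *congestion* $\lambda\ge1$ if there is a rule $S\mapsto F(S)\subseteq S$ on subsets of $[n]$ with two properties:

- Every choice of exposures $(e_i\in A_i)_{i\in F(S)}$ is realized simultaneously by some $z$.
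- For every $q\in(0,1]$, if $S$ contains each unit independently with probability $q$, then $\mathbb P(i\notin F(S)\mid i\in S)\le\lambda q$ for all $i$.

A conflict bound $D$ gives congestion $D$ for the full menus $E_i$: keep the units in $S$ that conflict with no other member of $S$.

**Lemma 3.** Suppose each unit has a certificate with slack $r_i$ and size at most $M$, where $M>0$. Suppose $\Delta=\delta-n^{-1}\sum_ir_i>0$. Then $R(\delta)<1$. If the menus have congestion $\lambda$, then
$$R(\delta)\le28M\sqrt{\frac{\lambda\delta}{n\Delta^3}} .$$
In particular, when $\Delta=\delta/2$,
$$R(\delta)\le80\,(M/\delta)\sqrt{\lambda/n}. \tag{2}$$

*Proof.* To *probe* unit $i$, draw $e\in A_i$ with probability $p_e\propto\|\psi_{i,e}\|_\infty$, give the unit exposure $e$, and record $\xi_i=\psi_{i,e}(Y_i)/p_e$. If the size is zero, use any $e\in A_i$ and put $\xi_i=0$. Then $\mathbb E\xi_i=\Psi_i(f_i)$ and $|\xi_i|\le M$.

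For the first claim, probe one uniformly chosen unit and reject with probability $1/2+\xi_i/(2M)$. The rejection probability is at most $1/2$ under the null, and at least $1/2+\Delta/(2M)$ when $\bar g\ge\delta$.

For the second claim, draw $S$ with inclusion probability $q$ and probe all units of $F=F(S)$ independently. Put
$$
Z=\frac1{nq}\sum_{i\in F}\xi_i,\qquad \mu=\mathbb E[Z\mid S]=\frac1{nq}\sum_{i\in F}\Psi_i(f_i),
$$
and reject if $Z\ge\Delta/4$. Conditional independence gives $\mathbb E(Z-\mu)^2\le M^2/(nq)$. Under the null $\mu\le0$, so the Type I error is at most $16M^2/(nq\Delta^2)$.

Now suppose $\bar g(f)\ge\delta$. Choose $a_i\in[0,g_i(f_i)]$ with average $\delta$, and put $b_i=\min\{a_i,\Psi_i(f_i)\}$. Then $|b_i|\le M$ and $a_i-r_i\le b_i\le a_i$. Also $\mu\ge Z_1-Z_2$, where
$$
Z_1=\frac1{nq}\sum_{i\in S}b_i,\qquad Z_2=\frac1{nq}\sum_{i\in S\setminus F}a_i\ge0 .
$$
We have $\mathbb EZ_1\ge\Delta$, $\operatorname{Var}Z_1\le M^2/(nq)$ and $\mathbb EZ_2\le\lambda q\delta$.

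The test rejects if $|Z-\mu|$, $|Z_1-\mathbb EZ_1|$ and $Z_2$ are all below $\Delta/4$. By the Chebyshev and Markov inequalities, the sum of the two errors is at most
$$\frac{48M^2}{nq\Delta^2}+\frac{4\lambda q\delta}{\Delta}.$$
Choosing $q$ to equalize the two terms gives the stated bound. If this $q$ exceeds one, the stated bound exceeds one and is trivial. ∎

## 4. Proof of Theorem 1 and the corollary

We first show that every local model has a certificate of slack $\rho+\varepsilon$, for each $\varepsilon>0$.

For $\psi\in C[-1,1]^E$, write $\Psi(f)=\sum_e\psi_e(f(e))$ and
$$L(\pi^0,\pi^1;\psi)=\int(g-\Psi)\,d\pi^1+\int\Psi\,d\pi^0 .$$
The infimum of $L$ over $\psi$ is $\int g\,d\pi^1$ if the pair is matched, and $-\infty$ otherwise. The pairs of probability measures form a weakly compact convex set, and $L$ is continuous and affine in each of $(\pi^0,\pi^1)$ and $\psi$. Under these conditions Sion's minimax theorem [10] allows the supremum and infimum to be exchanged. This gives
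$$
\rho=\inf_\psi\Big\{\max_{K^1}(g-\Psi)+\max_{K^0}\Psi\Big\}.
$$
Take $\psi$ within $\varepsilon$ of the infimum, and add a constant to one $\psi_e$ so that $\max_{K^0}\Psi=0$. This is the required certificate.

**(b)** If $\delta>\bar\rho$, apply Lemma 3 to these certificates with $\varepsilon<\delta-\bar\rho$. If $\delta<\bar\rho$, take the products of maximizing matched pairs. Under $\Pi_1$, the variables $g_i(f_i)$ are independent, lie in $[0,g_{\max}]$, and have means $\rho_i$. Hoeffding's inequality and Lemma 1 with $\tau=0$ give the bound.

**(a)** If $\rho_i=\max g_i$ for all $i$, the same product prior has $\bar g=\delta_{\max}$ almost surely. Lemma 1 then gives $R(\delta)=1$ for all $\delta\le\delta_{\max}$. Otherwise $\bar\rho<\delta_{\max}$, and (b) gives $R(\delta_{\max})<1$.

**(c)** Fix a certificate of slack $\rho+\varepsilon/2$ for each model in the list. Apply Lemma 3 with $\lambda=D$, $\Delta=\varepsilon/2$ and $\delta=\bar\rho+\varepsilon\le g_{\max}+\varepsilon$. ∎

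*Proof of the corollary.* Let $f$ maximize $g_i$, and let $\pi^1$ be the law of $f\circ\sigma$ for uniform $\sigma\in\Gamma_i$. The law of $f(\sigma e)$ depends only on the orbit of $e$. Define $\pi^0$ by drawing one value from this law for each orbit, independently, and using that value on the whole orbit. The pair is matched, and $g_i=\max g_i$ almost surely under $\pi^1$. Apply Theorem 1(a). ∎

## 5. Proof of Theorem 2

Let $P$ be the orthogonal projection onto $U^\perp$. For a subspace $W\subseteq\mathbb R^E$, let $\mathcal X(W)$ be the compact convex set of positive semidefinite matrices with range in $W$ and diagonal entries at most one. Define
$$
\omega(\eta)=\max\big\{\operatorname{tr}(PX):\ X\in\mathcal X(V),\ X_0\in\mathcal X(U),\ \|\operatorname{diag}(X-X_0)\|_\infty\le\eta\big\}. \tag{3}
$$
Writing $X=\sum v_jv_j^\top$ and $X_0=\sum u_ju_j^\top$, and rescaling, shows that the model is masked exactly when $\omega(0)>0$. Throughout this section, $N=|E|+6$.

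### Part (a)

For a matched pair, the matrices $\int ff^\top d\pi^1$ and $\int ff^\top d\pi^0$ are feasible in (3) with $\eta=0$. Hence $\rho\le C_0\,\omega(0)$, and unmasked models have $\rho=0$.

For a masked model, we construct a matched pair with $g\ge\kappa>0$ almost surely under the alternative prior. Given this, use point masses at zero for the unmasked units and apply Lemma 1. The final assertion of (a) then follows from Theorem 1(b).

We ignore the bound $|f|\le1$ until the end of the construction.

**Step 1: matched priors.** Given (1), put
$$X=\sum v_jv_j^\top+(I-P),\qquad X_0=\sum u_ju_j^\top+(I-P).$$
These matrices have equal diagonals. Their ranges are $W$ and $U$, for some $W$ with $U\subsetneq W\subseteq V$. Factor $X=AA^\top$ and $X_0=A_0A_0^\top$, where $A$ and $A_0$ have $N$ columns.

Let $\pi^1$ and $\pi^0$ be the laws of $A\theta$ and $A_0\theta$, for $\theta$ uniform on $S^{N-1}$. Corresponding rows of $A$ and $A_0$ have equal norms, so these laws are matched.

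Give $W$ the inner product whose closed unit ball is $\mathcal B=\{Ax:|x|\le1\}$. Then $\pi^1$ is supported on $\mathcal B$, with a density on $W$ that is continuous and positive on $\operatorname{int}\mathcal B$.

It remains to remove the mass near $U$ without changing any marginal. We use switching components, an idea from discrete tomography.

**Step 2: switching components.** Let $H_1,\dots,H_s$ be the distinct hyperplanes of the form $\{f\in W:f(e)=0\}$. None is contained in $U$, because $f-f(e)\mathbf 1\notin U$ whenever $f\in W\setminus U$.

For $a\in\prod_jH_j$ and $J\subseteq[s]$, put $a_J=\sum_{j\in J}a_j$. Define the signed measure
$$\mu_{x,a}=\sum_{J\subseteq[s]}(-1)^{|J|}\operatorname{Dirac}(x+a_J).$$
Its image under each evaluation $f\mapsto f(e)$ is zero. Indeed, if $H_j$ is the kernel of that evaluation, the terms $J$ and $J\triangle\{j\}$ cancel.

We claim that for every $x\in\mathcal B\cap U$ there is an $a$ such that
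$$
x+a_J\notin U\quad(J\ne\emptyset),\qquad x+a_J\in\operatorname{int}\mathcal B\quad(|J|\ge2). \tag{4}
$$
The first condition excludes finitely many proper subspaces of $\prod_jH_j$. If $x=0$, take any small $a$ outside them. If $x\ne0$, at most one $H_j$ equals $x^\perp$. Choose $a$ outside the excluded subspaces with $\langle x,a_j\rangle<0$ for every $j$ such that $H_j\ne x^\perp$. Then $\langle x,a_J\rangle<0$ whenever $|J|\ge2$, so a small positive multiple of $a$ satisfies (4).

The conditions (4) are open in $(x,a)$. By compactness, $\mathcal B\cap U$ is covered by finitely many bounded open sets $O\subset W$, each with a product $\mathcal A_O$ of closed balls of positive radius in the $H_j$, such that (4) holds on $\overline O\times\mathcal A_O$. Two facts follow.

- The resulting points $x+a_J$ with $J\neq\emptyset$ form a compact set $\mathcal L$ disjoint from $U$. Those with $|J|\ge2$ form a compact set $\mathcal L'\subseteq\mathcal L\cap\operatorname{int}\mathcal B$.
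- If $a$ is uniform on $\mathcal A_O$ and $|J|\ge2$, then $a_J$ has a bounded density on $W$, because two distinct hyperplanes span $W$.

**Step 3: removing the mass.** Let $\mathcal T_\tau=\{x\in\mathcal B:\operatorname{dist}(x,U)<\tau\}$. For small $\tau$, this set is covered by the sets $O$ and is disjoint from $\mathcal L$. For $x\in\mathcal T_\tau$, let $\bar\mu_x$ be the average of $\mu_{x,a}$ over $a\in\mathcal A_O$, where $O$ is the first set containing $x$. Define
$$\tilde\pi=\pi^1-\int_{\mathcal T_\tau}\bar\mu_x\,d\pi^1(x).$$
This signed measure has the same marginals and total mass as $\pi^1$.

The term $J=\emptyset$ deletes exactly the mass on $\mathcal T_\tau$. The terms with $|J|$ odd add mass on $\mathcal L$. The terms with $|J|\ge2$ even subtract a density supported on $\mathcal L'$ and bounded by $C\pi^1(\mathcal T_\tau)$, where $C$ does not depend on $\tau$.

As $\tau\to0$, we have $\pi^1(\mathcal T_\tau)\to\pi^1(U)=0$. The density of $\pi^1$ is bounded away from zero on $\mathcal L'$. So for small $\tau$, $\tilde\pi$ is a probability measure with compact support disjoint from $U$.

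Rescale $\pi^0$ and $\tilde\pi$ by a common factor so that both are supported in $[-1,1]^E$. They remain matched, and $g$ has a positive minimum $\kappa$ on the support of the rescaled $\tilde\pi$. ∎

### Part (b)

**The exponent.** The function $\omega$ is bounded, nondecreasing and concave. It is continuous at zero by compactness. It is positive for $\eta>0$: take $X_0=0$ and let $X$ be a small multiple of $vv^\top$ with $v\in V\setminus U$. By the Tarski–Seidenberg theorem, it is semialgebraic.

A positive semialgebraic function is asymptotic to $c\eta^\gamma$ as $\eta\downarrow0$, for some $c>0$ and rational $\gamma$. This is the leading term of its Puiseux expansion [11, Chapters 2–3]. Boundedness gives $\gamma\ge0$, and concavity gives $\gamma\le1$. By continuity, $\gamma=0$ exactly when $\omega(0)>0$. Thus
$$\omega(\eta)\le C\eta^\gamma\quad(\eta>0),\qquad \omega(\eta)\ge c\eta^\gamma\quad(0<\eta\le1).$$

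**Upper bound.** Fix $\eta>0$. Let $X\in\mathcal X(V)$ and $X_0\in\mathcal X(U)$. Scaling this pair down until it is feasible in (3) shows that
$$\operatorname{tr}(PX)\le\omega(\eta)+\frac{\omega(\eta)}\eta\|\operatorname{diag}(X-X_0)\|_\infty .$$
Write the norm as a maximum over the $\ell_1$ unit ball. The minimax theorem gives a single $\beta\in\mathbb R^E$ with $\|\beta\|_1\le1$ such that, for all such pairs,
$$\operatorname{tr}(PX)\le\omega(\eta)+\frac{\omega(\eta)}\eta\langle\beta,\operatorname{diag}(X-X_0)\rangle .$$
Let $\beta_*=\max_{X_0\in\mathcal X(U)}\langle\beta,\operatorname{diag}X_0\rangle\in[0,1]$, and define
$$\Psi(f)=C_0\frac{\omega(\eta)}\eta\Big(\sum_e\beta_ef(e)^2-\beta_*\Big).$$
By the definition of $\beta_*$, we have $\Psi\le0$ on $K^0$. Taking $X=ff^\top$ and a maximizing $X_0$ gives $\Psi\ge g-C_0\omega(\eta)$ on $K^1$. The size of $\Psi$ is at most $2C_0\omega(\eta)/\eta$. By (2),
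$$R(2C_0\omega(\eta))\le80\eta^{-1}\sqrt{D/n}.$$
Choosing $\eta=80\alpha^{-1}\sqrt{D/n}$ proves the upper bound.

**Lower bound.** Take $\varepsilon$ from Lemma 2 and put $\eta=\varepsilon/\sqrt n$. For an optimal pair in (3), factor
$$\tfrac12(X+\mathbf 1\mathbf 1^\top)=AA^\top,\qquad \tfrac12(X_0+\mathbf 1\mathbf 1^\top)=A_0A_0^\top,$$
with $N$ columns each. Corresponding rows have squared norms in $[1/2,1]$ that differ by at most $\eta/2$. So their norms have log ratio at most $\eta$ in absolute value. Also $A\theta\in K^1$ and $A_0\theta\in K^0$ for all unit vectors $\theta$.

Since $\|PA\|_F^2=\omega(\eta)/2$, some row $w'$ of $PA$ has $|w'|^2\ge\omega(\eta)/(2|E|)$. Moreover, $g(A\theta)\ge c_0\langle\theta,w'\rangle^2$. Apply Lemma 2 with singleton groups, taking $u(z)$ and $v(z)$ to be the rows of $A_0$ and $A$ indexed by $h_i(z)$. This gives
$$\delta_\alpha\ge\frac{\varepsilon^2c_0\,\omega(\eta)}{2|E|}\ge c\,n^{-\gamma/2}.\qquad∎$$

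## 6. Proof of Theorem 3

The exposure of unit $i$ is $(z_i,T_i)$. The local models are linear, since $g_i$ is the square of a norm on $V/U$.

### Part (a)

We may assume $\delta\le4$, since otherwise the alternative is empty.

**Menus with congestion $5kd$.** Put $s_i=\lceil d_i/(4k)\rceil$. We claim that
$$d_i-2ks_i+1\ge s_i\ge d_i/(4k). \tag{5}$$
For $s_i=1$ this follows from $d_i\ge2k$. For $s_i\ge2$ we have $d_i\ge4k(s_i-1)+1$, so the left side is at least $2k(s_i-2)+2\ge s_i$. In particular $2ks_i\le d_i$. Use the menu
$$A_i=\{0,1\}\times\{\ell s_i/d_i:\ \ell=0,\dots,2k\}.$$

Given $S$, call a vertex *shared* if it lies in the closed neighborhoods of at least two members of $S$. Let $F(S)$ consist of those $i\in S$ that are unshared and have at least $2ks_i$ unshared neighbors.

Leave all shared vertices untreated. Each $i\in F(S)$ can then be given any exposure in $A_i$ by setting the treatments of the unshared vertices in its closed neighborhood. These vertex sets are disjoint for different $i$.

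Given $i\in S$, each vertex in its closed neighborhood is shared with probability at most $dq$. By Markov's inequality and (5),
$$
\mathbb P(i\notin F(S)\mid i\in S)\le dq+\frac{d_i\,dq}{d_i-2ks_i+1}\le5kdq .
$$

**A certificate.** Put $r=\delta/2$ and $b=\sqrt{1+k^2/r}$. We use M. Riesz's interpolation formula [12]: there are numbers $c_j,\vartheta_j$, for $1\le j\le2k$, with $\sum_j|c_j|=k$, such that
$$H'(\vartheta)=\sum_jc_jH(\vartheta+\vartheta_j)$$
for every trigonometric polynomial $H$ of degree at most $k$.

Apply this to $H(\vartheta)=p(b\cos\vartheta)$, where $\deg p\le k$, and use Cauchy–Schwarz. For $t\in[0,1]$ we obtain
$$(b^2-t^2)\,p'(t)^2\le k^2\int p^2\,d\nu_t ,$$
where $\nu_t$ is a probability measure on $[-b,b]$ that does not depend on $p$. With $\nu=\int_0^1\nu_t\,dt$, it follows that
$$\operatorname{osc}(p)^2\le\int_0^1p'(t)^2dt\le r\int p^2\,d\nu .$$

Define
$$\Psi_i=\frac r2\sum_{a=0}^1\Big(\int p_{i,a}^2\,d\nu-p_{i,a}(0)^2\Big).$$
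This vanishes under the null, where both polynomials are constant. It is at least $g_i-r$ in general, because $|p_{i,a}(0)|\le1$.

Since $p^2$ has degree at most $2k$, Lagrange interpolation expresses $\int p^2d\nu$ as a linear combination of the values of $p^2$ at the $2k+1$ menu points. Their spacing $s_i/d_i$ is at least $1/(4k)$. On $[-b,b]$, the absolute values of the Lagrange basis polynomials therefore sum to at most
$$
\sum_{\ell=0}^{2k}\frac{(4k(b+1))^{2k}}{\ell!\,(2k-\ell)!}=\frac{(8k(b+1))^{2k}}{(2k)!}\le(12(b+1))^{2k},
$$
where we used $(2k)!\ge(2k/3)^{2k}$.

As $\delta\le4$, we have $b+1\le5k/\sqrt\delta$. So $\Psi_i$ is a certificate of slack $\delta/2$ and size at most
$$r\big[(12(b+1))^{2k}+1\big]\le\delta\,(3600k^2/\delta)^k .$$
Now (2) gives
$$R(\delta)\le80\sqrt{5k}\,(3600k^2/\delta)^k\sqrt{d/n}.$$
Since $80\sqrt{5k}\le180^k$, part (a) follows. ∎

### Part (b)

The upper bound follows from (a) and $\delta_\alpha\le4$.

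For the lower bound, we first show that every graph with $m$ distinct open neighborhoods satisfies
$$\delta_\alpha\ge c_\alpha\min\{1,k^2m^{-1/(2k)}\}. \tag{6}$$

We use the Butterworth polynomial from filter design [13]. Its modulus is nearly constant near zero, while its phase changes quickly. Let $\zeta_1,\dots,\zeta_k$ be the roots of $1+x^{2k}$ in the upper half-plane, and put
$$B(x)=\prod_{j=1}^k(1-x/\zeta_j).$$
For real $x$ we have $|B(x)|^2=1+x^{2k}$. Let $\Theta(x)$ be the continuous argument of $B(x)$, with $\Theta(0)=0$. For $x\in[0,1]$,
$$
\Theta'(x)=\sum_j\frac{\operatorname{Im}\zeta_j}{|x-\zeta_j|^2}\ge\frac14\sum_{j=1}^k\sin\frac{(2j-1)\pi}{2k}=\frac1{4\sin(\pi/(2k))}\ge\frac k{2\pi}.
$$

Take $\varepsilon$ from Lemma 2 with $N=7$, and put $x_0=(\varepsilon/\sqrt m)^{1/(2k)}\le1$. By the intermediate value theorem, there is $x_1\in(0,x_0]$ with $\Theta(x_1)=\min\{1,kx_0\}/(2\pi)$. Then
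$$\operatorname{Im}B(x_1)\ge\sin\Theta(x_1)\ge\min\{1,kx_0\}/\pi^2 .$$

Group the units by their open neighborhoods. The members of a group share one function $T(z)$. In $\mathbb R^7$, set
$$
u(z)=\tfrac12(1,0,\dots,0),\qquad v(z)=\tfrac12\big(\operatorname{Re}B(x_1T(z)),\ \operatorname{Im}B(x_1T(z)),\ 0,\dots,0\big).
$$
For each unit vector $\theta$, the function $\langle\theta,v(z)\rangle$ is a polynomial of degree at most $k$ in $T$, bounded by one. It belongs to both versions of the model. Also
$$0\le\log(|v(z)|/|u(z)|)\le x_1^{2k}\le\varepsilon/\sqrt m .$$

Let $w$ be the difference between the values of $v$ at $T=1$ and $T=0$. Then $g_i\ge\langle\theta,w\rangle^2$ and $|w|\ge\min\{1,kx_0\}/(2\pi^2)$. Since $x_0^2\ge\varepsilon m^{-1/(2k)}$, Lemma 2 proves (6).

It remains to find a graph with degrees in $[2k,d]$ and $m\le6kn/d$. This suffices because $(6k)^{1/(2k)}\le\sqrt6$.

- If $d<6k$, take a $2k$-regular circulant graph. It exists because $n>2k$, and $m\le n\le6kn/d$.
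- If $d\ge6k$, split the vertices as evenly as possible into $m=2\lceil n/(2d)\rceil$ parts. Then $n/d\le m<3n/d$, so every part has size in $[2k,d]$. Pair the parts and join each pair by a complete bipartite graph. ∎

### Part (c)

Suppose $d_i<2k$, and put
$$Q(t)=t^{2k-d_i-1}\prod_{\ell=0}^{d_i}(t-\ell/d_i).$$
This monic polynomial has degree $2k$. It is positive outside $[0,1]$ and negative just to the left of $1$. Write its minimum on $\mathbb R$ as $Q(t_*)=-1/\eta_*$, with $t_*\in(0,1)$.

For $0<\eta<\eta_*$, the polynomial $1+\eta Q$ is positive on $\mathbb R$. Let $\zeta_1,\dots,\zeta_k$ now denote its roots in the upper half-plane, and put
$$P_\eta(t)=\sqrt\eta\prod_j(t-\zeta_j).$$
Then $|P_\eta|^2=1+\eta Q$ on $\mathbb R$, so $|P_\eta|=1$ on the grid.

The increase $\Phi(\eta)$ in the argument of $P_\eta$ over $[0,1]$ is the sum of the angles that $[0,1]$ subtends at the $\zeta_j$. It is continuous in $\eta$. As $\eta\downarrow0$, the roots tend to infinity, so $\Phi\to0$. As $\eta\uparrow\eta_*$, one root approaches $t_*$, so $\liminf\Phi\ge\pi$. Hence $\Phi$ takes every value in $(0,\pi)$.

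Let $\chi$ be uniform on the complex unit circle, and take $p_{i,0}=p_{i,1}=\operatorname{Re}(\chi P_\eta)$. At every grid point this is bounded by one and has the law of $\operatorname{Re}\chi$. It is therefore matched with the constant null response $\operatorname{Re}\chi$. Its expected separation is at least
$$\tfrac12|P_\eta(1)-P_\eta(0)|^2=1-\cos\Phi(\eta).$$
Letting $\Phi\uparrow\pi$ gives $\rho_i\ge2$. By Theorem 2(a), the unit is masked. ∎

### Part (d)

Let $\ell_n$ be the fraction of units with $d_i<2k$. For fixed $k$, these units have finitely many local models. By (c) and Theorem 2(a), there is $\kappa>0$, depending only on $k$, with $R(\delta)=1$ for all $\delta\le\kappa\ell_n$. Uniform consistency therefore requires $\ell_n\to0$.

Conversely, suppose $\ell_n\to0$, and fix $\delta\in(0,4]$. Give each unit with $d_i<2k$ the zero certificate, with slack $4$ and menu $\{(0,0)\}$. Include such a unit in $F(S)$ whenever it lies in $S$, and leave its whole closed neighborhood untreated. This is compatible with the design in (a), where shared vertices are untreated.

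Treat the remaining units as in (a). The congestion is still $5kd$, the certificate sizes are bounded independently of $n$, and $\Delta\ge\delta/2-4\ell_n$. Lemma 3 gives $R(\delta)=O(\sqrt{d/n})\to0$. ∎
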